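\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of the one-arm bounds]{A short proof of the one-arm bounds for metric graph Gaussian free fields}
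\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta_d(N)$ be the probability that the origin is connected to distance $N$ in the critical level-set of the Gaussian free field on the metric graph of $\Z^d$. We give a short proof that, for every $d\ge 3$,
\[
\theta_d(N)\le CN^{-2}\sum\nolimits_{|x|\le 2N}G(\bo,x)^{3/2},
\]
where $G$ is the Green's function. The right-hand side is of order $N^{-\frac d2+1}$ for $3\le d\le 5$, of order $N^{-2}\ln N$ for $d=6$, and of order $N^{-2}$ for $d\ge 7$. This recovers the upper bounds of Cai and Ding (2023, 2024). As in the recent proofs of Gao (2026) and of Rodriguez, Shi and Zhang (2026), we compare the field with a massive one. Here the comparison is a variance computation, and the mass grows towards the boundary of the box. No loop soup, exploration process, correlation inequality or recursion for $\theta_d$ is needed.
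\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 3$. The metric graph $\tZ^d$ is obtained from the lattice $\Z^d$ by turning every edge into a segment of length $d$. The Gaussian free field (GFF) $\{\tphi_v\}_{v\in\tZ^d}$ is the random continuous function specified as follows.
\begin{enumerate}
\item Its restriction to $\Z^d$ is centered Gaussian, and the covariance is the Green's function $G$ of the simple random walk.
\item Given this restriction, it is interpolated along the segments by independent Brownian bridges with variance $2$ per unit length.
\end{enumerate}
Lupu \cite{Lupu} showed that the level-set $\widetilde E^{\ge0}:=\{v:\tphi_v\ge 0\}$ is critical for percolation and has only bounded clusters. Write $|\cdot|$ for the sup norm and $\bo$ for the origin, and let $B(N):=\{x\in\Z^d:|x|\le N\}$ and $\partial B(N):=\{x\in\Z^d:|x|=N\}$. The \textit{one-arm probability} is
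\[
\theta_d(N):=\PP\big[\text{some path in }\widetilde E^{\ge0}\text{ joins }\bo\text{ to }\partial B(N)\big].
\]
Its order is now known in every dimension.
\begin{itemize}
\item For $3\le d\le5$, it is $N^{-\frac d2+1}$, in agreement with the conjectures of Werner \cite{Werner}. The lower bound is due to Ding and Wirth \cite{DW} and the upper bound to Cai and Ding \cite[Theorem 1.1]{CDlow}. Drewitz, Pr\'evost and Rodriguez \cite{DPR} settled $d=3$ independently.
\item For $d=6$, the bound $\theta_6(N)\le CN^{-2}\exp(\ln^{\frac12}(N)\ln\ln(N))$ for large $N$ is also part of \cite[Theorem 1.1]{CDlow}. Gao \cite{Gao} recently proved that the order is $N^{-2}\ln^{\frac12}(N)$; this result is also announced in \cite{RSZ}.
\item For $d\ge7$, it is $N^{-2}$, by Cai and Ding \cite{CDhigh}.
\end{itemize}
For $d\in\{4,5\}$, the proofs of the upper bound that we know of use the loop soup, and they feed bounds on $\theta_d$ at smaller scales into the bound at scale $N$. This suggests the following question.

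\begin{center}
\textbf{Question:} \textit{Does the upper bound follow from a direct Gaussian computation?}
\end{center}

We show that it does, and that one computation covers all dimensions.

\begin{theorem}\label{thm}
For every $d\ge3$, there exists $C(d)>0$ such that for all $N\ge1$,
\begin{equation}\label{main}
\theta_d(N)\le CN^{-2}S_N,\quad\text{where}\quad S_N:=\sum\nolimits_{x\in B(2N)}G(\bo,x)^{3/2}.
\end{equation}
Consequently, there exists $C'(d)>0$ such that for all $N\ge1$,
\begin{equation}\label{cases}
\theta_d(N)\le
\begin{cases}
C'N^{-\frac d2+1}&\text{if }d\in\{3,4,5\},\\
C'N^{-2}\ln(2N)&\text{if }d=6,\\
C'N^{-2}&\text{if }d\ge7.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}[scope]
Since $\ln(N)\le\exp(\ln^{\frac12}(N)\ln\ln(N))$ for $N\ge3$, Theorem \ref{thm} contains all of \cite[Theorem 1.1]{CDlow}. Our contribution is the proof, as the estimates in (\ref{cases}) are known. For $d=6$ we obtain the bound of \cite{RSZ} rather than the sharp one of \cite{Gao}. We do not discuss lower bounds or annulus crossings.
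\end{remark}

\begin{remark}[inputs]
Apart from the construction of the model, we quote three results: the usual upper bound on $G$, the strong Markov property of the GFF, and the boundedness of its clusters. They are stated in (\ref{green}) and Lemma \ref{lem_markov}. The last one serves only to apply the second.
\end{remark}

\subsection{Related literature}

We describe the closest earlier proofs and the sources of the ideas used below.

\smallskip
\textbf{Comparison with a massive field.} Dewan and Muirhead \cite{DM} bounded one-arm probabilities by perturbing the model and estimating a relative entropy; see also \cite{EGPS}. For the metric graph GFF, this method was developed independently by Gao \cite{Gao} and by Rodriguez, Shi and Zhang \cite{RSZ}. We take from these two papers the plan of adding a mass and comparing the laws of the cluster of the origin. To our knowledge, they give the simplest earlier proofs.

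For $3\le d\le5$, the unified argument of \cite{Gao} works with a weighted one-arm probability. It removes the large loops, bounds the entropy of an exploration of the remaining loop soup, and proves a contraction estimate in the presence of killing. The revealment probabilities of loops are bounded by one-arm probabilities at smaller scales, and an induction closes the argument. The paper \cite{RSZ} treats $d\ge6$, on general graphs, by combining an entropy bound for the loop soup with a Simon--Lieb-type inequality.

In our proof, the exploration and the entropy are replaced by the law of total variance (Proposition \ref{prop_cost}). This step is a Cram\'er--Rao bound, in the spirit of an inequality of O'Donnell and Servedio \cite{OS}. The contraction estimate and the induction are replaced by a mass that grows like the inverse square of the distance to the boundary. This profile is suggested by the barriers of Keller \cite{Keller} and Osserman \cite{Osserman}.

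\smallskip
\textbf{The Green's function outside a cluster.} The amount by which a cluster lowers the Green's function is the quadratic variation of the exploration martingale of \cite{LW,DW}. On the diagonal, its law was computed in \cite[Proposition 2.1]{DPR}. Lemma \ref{lem_laplace} is a one-sided version of such formulas, for which a two-line computation suffices. The resulting Proposition \ref{prop_loss} has a shape similar to Gladkov's three-point inequality for Bernoulli percolation \cite{Gladkov}.

\subsection{Statements about constants}

Constants $C,C'$ depend only on $d$ and may change from line to line.

\subsection{Outline of the proof of Theorem \ref{thm}}

Let $\cC$ be the sign cluster of $\bo$, and let $\sA$ be the event that $\cC$ meets $\partial B(N)$. For $V\ge0$, let $\PP_V$ be the law of the GFF reweighted by $\exp(-\frac12\sum_xV(x)\tphi_x^2)$. Its covariance $G_V$ is the Green's function of the walk killed at rate $V$.

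Raising $V$ on a set $U$ changes $\PP_V(\sA)$ at a rate given by the covariance of $\one_{\sA}$ with $\sum_{x\in U}\tphi_x^2$. Only the part of this sum that can be predicted from $\cC$ matters. The variance of that part is explicit, because the field outside $\cC$ is again a centered GFF. Estimating it leads to
\[
\sqrt{\PP_V(\sA)}\le\sqrt{\PP_{V+t\one_U}(\sA)}+t\sqrt{S_N\sum\nolimits_{x\in U}G_V(\bo,x)}.
\]
Thus adding mass is cheap in regions that the killed walk rarely visits.

Starting from $V=0$, we add mass of order $4^kN^{-2}$ within distance $2^{-k}N$ of $\partial B(N)$, for $k=0,1,2,\dots$ in turn. The mass already in place lets the walk reach the $k$-th region with probability at most $64^{-k}$. The $k$-th step therefore costs $O(2^{-k}N^{-1}\sqrt{S_N})$, which is summable in $k$. After the last step, a union bound shows that $\sA$ has negligible probability.

\subsection{Organization of the paper}

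Section \ref{sec_prelim} introduces the reweighted fields. Section \ref{sec_loss} estimates the covariance removed by the cluster. Section \ref{sec_proof} proves Theorem \ref{thm}, using a random walk estimate that is checked in Section \ref{sec_block}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Basic notations}

For functions $f,g$ and a kernel $R$ on $\Z^d$, we write $\langle f,g\rangle:=\sum_xf(x)g(x)$, $Rf(x):=\sum_yR(x,y)f(y)$ and $R(x,U):=\sum_{y\in U}R(x,y)$. Let $\{X_t\}_{t\ge0}$ be the simple random walk on $\Z^d$ with jump rate $1$. We write $\mathbf P_x$ and $\mathbf E_x$ when it starts from $x$. By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{green}
G(x,y)=\mathbf E_x\int_0^\infty\one_{X_t=y}\,dt\le C(1+|x-y|)^{2-d}.
\end{equation}
Summing over spheres gives
\begin{equation}\label{sums}
\max_{z\in B(N)}G\big(z,B(N)\big)\le CN^2\quad\text{and}\quad 1\le S_N\le C\sum\nolimits_{r=1}^{2N}r^{2-\frac d2}.
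\end{equation}
In particular, (\ref{main}) implies (\ref{cases}).

\subsection{Green's function with killing}

We realize $X$ as the trace on $\Z^d$ of the Brownian motion on $\tZ^d$, timed by the local time at lattice points \cite[Section 2]{Lupu}. For a compact set $D\subset\tZ^d$, let $T_D$ be the time on this clock at which the Brownian motion hits $D$, with $T_\emptyset=\infty$.

A \textit{potential} is a finitely supported function $V:\Z^d\to[0,\infty)$ with $V(\bo)=0$. For $x,y\in\Z^d$, set
\[
G_V^D(x,y):=\mathbf E_x\int_0^{T_D}e^{-\int_0^tV(X_s)ds}\,\one_{X_t=y}\,dt,\qquad G_V:=G_V^\emptyset.
\]
Then $G_0^D$ is the covariance on $\Z^d$ of the GFF with zero boundary condition on $D$. The following properties are immediate from the definition.
\begin{itemize}
\item $0\le G_V^D\le G_V\le G$ entrywise, and $G_V$ is positive and decreasing in $V$.
\item $G_V^D(x,x)=0$ if $x\in D$.
\item $G_V(x,x)\ge1$ if $V(x)=0$, since the first holding time has mean $1$.
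\end{itemize}

\subsection{Strong Markov property for the GFF}

For an open set $O\subset\tZ^d$, let $\cF_O$ be the $\sigma$-field generated by $\{\tphi_v\}_{v\in O}$.

\begin{lemma}\label{lem_markov}
\textup{(1) (\cite[Theorem 2 and its proof]{Lupu})} Almost surely, every connected component of $\widetilde E^{\ge0}$ is bounded.

\textup{(2) (\cite[Theorem 8]{DW})} Let $\mathcal K\subset\tZ^d$ be a random compact connected set such that $\{\mathcal K\subset O\}\in\cF_O$ for every open $O$. Given $\mathcal K$ and the field on $\mathcal K$, the field outside $\mathcal K$ is the harmonic extension of its values on the boundary of $\mathcal K$ plus a GFF with zero boundary condition on $\mathcal K$.
\end{lemma}

Let $\cC$ be the connected component of $\bo$ in $\{v:\tphi_\bo\tphi_v\ge0\}$, and let $\cF$ be the $\sigma$-field generated by $\cC$ and the field on $\cC$. For $x\in\Z^d$, we split
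\[
\tphi_x=\xi_x+\psi_x,\quad\text{where}\quad\xi_x:=\tphi_x\one_{x\in\cC}\quad\text{and}\quad\psi_x:=\tphi_x\one_{x\notin\cC}.
\]
Note that $\xi$ is $\cF$-measurable and that $\tphi_x^2=\xi_x^2+\psi_x^2$.

By Item (1) and symmetry, $\cC$ is almost surely compact. The event $\{\cC\subset O\}$ is decided by paths from $\bo$ stopped upon leaving $O$, so Item (2) applies to $\cC$. By continuity, $\tphi$ vanishes on the boundary of $\cC$. Hence, given $\cF$, the field $\psi$ is centered Gaussian with covariance $G_0^{\cC}$.

\subsection{Massive fields}

For a potential $V$, let $\PP_V$ be the probability measure whose density with respect to $\PP$ is proportional to $\exp(-\frac12\sum_xV(x)\tphi_x^2)$. We write $\EE_V$, $\Var_V$ and $\Cov_V$ accordingly, and we abbreviate $\Gamma_V:=G_V^{\cC}$.

\begin{lemma}\label{lem_tilt}
Under $\PP_V$, the field $\{\tphi_x\}_{x\in\Z^d}$ is centered Gaussian with covariance $G_V$. Given $\cF$, the field $\psi$ is centered Gaussian with covariance $\Gamma_V$.
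\end{lemma}

\begin{proof}
Fix $D$ and a finite set containing the support of $V$. On this set, let $R$ be the matrix $G_0^D$, and regard $V$ as a diagonal matrix. If a centered Gaussian vector $\zeta$ with covariance $R$ is reweighted by $\exp(-\frac12\sum_xV(x)\zeta_x^2)$, it remains centered Gaussian and its covariance becomes $(I+RV)^{-1}R$. On the other hand, the identity
\[
1-e^{-\int_0^tV(X_u)du}=\int_0^tV(X_s)\,e^{-\int_s^tV(X_u)du}\,ds
\]
and the Markov property give $R-G_V^D=RVG_V^D$. Thus $(I+RV)^{-1}R=G_V^D$.

Taking $D=\emptyset$ proves the first claim. Since $\tphi_x^2=\xi_x^2+\psi_x^2$, passing from $\PP$ to $\PP_V$ reweights the conditional law of $\psi$ by $\exp(-\frac12\sum_xV(x)\psi_x^2)$. So the second claim follows by taking $D=\cC$.
\end{proof}

\section{Bound the loss of covariance by Green's functions}\label{sec_loss}

In this section we show that, on average, $\Gamma_V$ is close to $G_V$ away from the origin.

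\begin{proposition}\label{prop_loss}
For every potential $V$ and all $x,y\in\Z^d$,
\[
\EE_V\big[G_V(x,y)^2-\Gamma_V(x,y)^2\big]\le4\,G_V(x,y)^{3/2}\big[G_V(\bo,x)+G_V(\bo,y)\big].
\]
\end{proposition}

We first bound a Laplace transform.

\begin{lemma}\label{lem_laplace}
Let $f:\Z^d\to[0,\infty)$ be finitely supported, and set $\Delta:=\frac12\langle f,(G_V-\Gamma_V)f\rangle$. Then $\EE_V[1-e^{-\Delta}]\le G_Vf(\bo)$.
\end{lemma}

\begin{proof}
Let $a:=G_Vf(\bo)=\Cov_V(\tphi_\bo,\langle f,\tphi\rangle)$. The density $\exp(-\langle f,\tphi\rangle-\frac12\langle f,G_Vf\rangle)$ shifts the mean of $\tphi_\bo$ to $-a$ and keeps its variance. Conditioning on $\cF$ and integrating out $\psi$ by Lemma \ref{lem_tilt}, we get
\begin{align*}
\PP_V(\tphi_\bo>a)&=\EE_V\Big[e^{-\langle f,\tphi\rangle-\frac12\langle f,G_Vf\rangle}\one_{\tphi_\bo>0}\Big]\\
&=\EE_V\Big[e^{-\langle f,\xi\rangle-\Delta}\one_{\tphi_\bo>0}\Big]\le\EE_V\Big[e^{-\Delta}\one_{\tphi_\bo>0}\Big]=\tfrac12\EE_V\big[e^{-\Delta}\big].
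\end{align*}
The inequality holds because $\xi\ge0$ when $\tphi_\bo>0$. The last equality holds because $\tphi\mapsto-\tphi$ preserves both $\PP_V$ and $\cC$. Therefore $\EE_V[1-e^{-\Delta}]\le\PP_V(|\tphi_\bo|\le a)$. This is at most $a$, since $\tphi_\bo$ is Gaussian with variance $G_V(\bo,\bo)\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_loss}]
Write $g:=G_V(x,y)$ and $\Gamma_V(x,y)=(1-u)g$, so that $u\in[0,1]$. Take $f:=g^{-1/2}(\one_{\{x\}}+\one_{\{y\}})$. As $G_V-\Gamma_V$ is symmetric with non-negative entries, we have $\Delta\ge u$. Hence
\[
g^2-\Gamma_V(x,y)^2\le2ug^2\le4g^2(1-e^{-u})\le4g^2(1-e^{-\Delta}).
\]
Now take expectations and apply Lemma \ref{lem_laplace}.
\end{proof}

The case $x=y$ gives a form of Lupu's two-point bound \cite{Lupu}.

\begin{corollary}\label{cor_two}
If $V(x)=0$, then $\PP_V(x\in\cC)\le8\,G_V(\bo,x)$.
\end{corollary}

\begin{proof}
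On $\{x\in\cC\}$ we have $\Gamma_V(x,x)=0$. Proposition \ref{prop_loss} thus gives
\[
G_V(x,x)^2\,\PP_V(x\in\cC)\le8\,G_V(x,x)^{3/2}G_V(\bo,x),
\]
and $G_V(x,x)\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec_proof}

Since $\theta_d(N)$ is non-increasing and $S_N$ is non-decreasing, it suffices to prove (\ref{main}) for $N=2^n$ with $n\ge2$. Let $\sA:=\{\cC\cap\partial B(N)\ne\emptyset\}$. Then $\sA\in\cF$, and $\PP(\sA)=2\theta_d(N)>0$ by symmetry.

\subsection{Choice of the potentials}

For $0\le k\le n-1$, define
\[
r_k:=N-2^{-k}N,\qquad U_k:=\{x\in\Z^d:r_k<|x|<N\},\qquad t_k:=2^{10}\,4^kN^{-2},
\]
and let
\[
V_k:=\sum\nolimits_{0\le j<k}t_j\one_{U_j}.
\]
Thus $V_0=0$, and every $V_k$ vanishes at $\bo$ and on $\partial B(N)$.

\subsection{Strategy of proving Theorem \ref{thm}}

We need two estimates. The first says that $V_k$ keeps the walk away from the boundary. It is proved in Section \ref{sec_block}.

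\begin{proposition}\label{prop_block}
For $0\le k\le n-1$ and $U\subset\{x\in\Z^d:r_k\le|x|\le N\}$,
\[
G_{V_k}(\bo,U)\le C\,64^{-k}N^2.
\]
\end{proposition}

The second bounds the cost of raising the potential. It is proved in Section \ref{sec_cost}.

\begin{proposition}\label{prop_cost}
For every potential $V$, every $U\subset B(N)\setminus\{\bo\}$ and every $t\ge0$,
\[
\sqrt{\PP_V(\sA)}\le\sqrt{\PP_{V+t\one_U}(\sA)}+t\sqrt{S_N\,G_V(\bo,U)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm} assuming Propositions \ref{prop_block} and \ref{prop_cost}]
For $0\le k\le n-2$, the two propositions give
\[
\sqrt{\PP_{V_k}(\sA)}-\sqrt{\PP_{V_{k+1}}(\sA)}\le t_k\sqrt{S_N\,G_{V_k}(\bo,U_k)}\le C\,2^{-k}N^{-1}\sqrt{S_N}.
\]
By a union bound, Corollary \ref{cor_two} and Proposition \ref{prop_block},
\[
\PP_{V_{n-1}}(\sA)\le8\,G_{V_{n-1}}\big(\bo,\partial B(N)\big)\le C\,64^{-n}N^2=CN^{-4}.
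\]
Summing over $k$ and using $S_N\ge1$, we obtain $\sqrt{\PP(\sA)}\le CN^{-1}\sqrt{S_N}$. This proves (\ref{main}).
\end{proof}

\subsection{Proof of Proposition \ref{prop_cost}}\label{sec_cost}

Let $Q:=\sum_{x\in U}\tphi_x^2$. For $s\ge0$, write $W:=V+s\one_U$ and $p(s):=\PP_W(\sA)>0$. Since $p(s)=\EE_V[\one_{\sA}e^{-sQ/2}]/\EE_V[e^{-sQ/2}]$ and $\sA\in\cF$,
\[
p'(s)=-\tfrac12\Cov_W(\one_{\sA},Q)=-\tfrac12\Cov_W\big(\one_{\sA},\EE_W[Q\mid\cF]\big).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Big|\frac{d}{ds}\sqrt{p(s)}\Big|\le\frac14\sqrt{\Var_W\big(\EE_W[Q\mid\cF]\big)}.
\end{equation}
For a centered Gaussian vector $\zeta$, one has $\Cov(\zeta_x^2,\zeta_y^2)=2\Cov(\zeta_x,\zeta_y)^2$. Moreover, $Q$ is the sum of $\sum_{x\in U}\psi_x^2$ and an $\cF$-measurable term. So Lemma \ref{lem_tilt} gives
\[
\Var_W(Q)=2\sum_{x,y\in U}G_W(x,y)^2\quad\text{and}\quad\Var_W(Q\mid\cF)=2\sum_{x,y\in U}\Gamma_W(x,y)^2.
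\]
By the law of total variance and Proposition \ref{prop_loss},
\begin{align*}
\Var_W\big(\EE_W[Q\mid\cF]\big)&=2\sum_{x,y\in U}\EE_W\big[G_W(x,y)^2-\Gamma_W(x,y)^2\big]\\
&\le16\sum_{x\in U}G_W(\bo,x)\sum_{y\in U}G_W(x,y)^{3/2}\le16\,S_N\,G_V(\bo,U).
\end{align*}
In the last step we used $G_W\le G_V\le G$ and $y-x\in B(2N)$. Inserting this in (\ref{cs}) and integrating over $s\in[0,t]$ completes the proof. \qed

\section{Block the random walk by killing}\label{sec_block}

It remains to prove Proposition \ref{prop_block}. We start with an exit time estimate.

\begin{lemma}\label{lem_exit}
Let $h\ge1$ be an integer, and let $\rho$ be the first time at which $|X|=h$. Then $\mathbf E_\bo[e^{-t\rho}]\le(th^2)^{-1}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\eta$ be an independent exponential time with rate $t$, and let $\|\cdot\|$ be the Euclidean norm. Since $\|X_s\|^2-s$ is a martingale, optional stopping gives
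\[
h^2\,\mathbf E_\bo[e^{-t\rho}]=h^2\,\mathbf P_\bo(\rho\le\eta)\le\mathbf E_\bo\big[\|X_{\rho\wedge\eta}\|^2\big]=\mathbf E_\bo[\rho\wedge\eta]\le t^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_block}]
Start the walk at $\bo$, and let $\tau_j$ be the first time at which $|X|=r_j$. For $0\le j<k$, the number $h_j:=2^{-j-2}N$ is a positive integer, and
\[
r_{j+1}=r_j+2h_j,\qquad t_jh_j^2=64.
\]
Let $\sigma_j$ be the first time at which $|X|=r_j+h_j$. Let $\rho_j$ be the further time that the walk needs to reach sup-distance $h_j$ from $X_{\sigma_j}$.

For $s\in[\sigma_j,\sigma_j+\rho_j)$ we have $r_j<|X_s|<r_{j+1}$, so that $V_k(X_s)\ge t_j$. This time interval is contained in $[\tau_j,\tau_{j+1})$, and hence these intervals are disjoint. By the strong Markov property, $\rho_0,\dots,\rho_{k-1}$ are independent. Lemma \ref{lem_exit} now gives
\[
\mathbf E_\bo\Big[e^{-\int_0^{\tau_k}V_k(X_s)ds}\Big]\le\prod_{0\le j<k}\mathbf E_\bo\big[e^{-t_j\rho_j}\big]\le64^{-k}.
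\]
The walk does not visit $U$ before $\tau_k$. By the strong Markov property at $\tau_k$ and (\ref{sums}),
\[
G_{V_k}(\bo,U)\le64^{-k}\max_{z\in B(N)}G\big(z,B(N)\big)\le C\,64^{-k}N^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDhigh}
Z.~Cai and J.~Ding.
\newblock One-arm exponent of critical level-set for metric graph Gaussian free field in high dimensions.
\newblock arXiv:2307.04434, 2023.

\bibitem{CDlow}
Z.~Cai and J.~Ding.
\newblock One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension.
\newblock arXiv:2406.02397, 2024.

\bibitem{DM}
V.~Dewan and S.~Muirhead.
\newblock Upper bounds on the one-arm exponent for dependent percolation models.
\newblock {\em Probability Theory and Related Fields}, 185:41--88, 2023.

\bibitem{DW}
J.~Ding and M.~Wirth.
\newblock Percolation for level-sets of Gaussian free fields on metric graphs.
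\newblock {\em The Annals of Probability}, 48(3):1411--1435, 2020.

\bibitem{DPR}
A.~Drewitz, A.~Pr\'evost, and P.-F.~Rodriguez.
\newblock Critical one-arm probability for the metric Gaussian free field in low dimensions.
\newblock {\em Probability Theory and Related Fields}, 2025. arXiv:2405.17417.

\bibitem{EGPS}
D.~van Engelenburg, C.~Garban, R.~Panis, and F.~Severo.
\newblock One-arm exponents of high-dimensional percolation revisited.
\newblock arXiv:2510.21595, 2025.

\bibitem{Gao}
Y.~Gao.
\newblock Critical one-arm probabilities for metric-graph loop soups in dimensions $d\ge3$.
\newblock arXiv:2611.06298, 2026.

\bibitem{Gladkov}
N.~Gladkov.
\newblock Percolation inequalities and decision trees.
\newblock arXiv:2408.08457, 2024.

\bibitem{Keller}
J.~B.~Keller.
\newblock On solutions of $\Delta u=f(u)$.
\newblock {\em Communications on Pure and Applied Mathematics}, 10:503--510, 1957.

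\bibitem{LL}
G.~Lawler and V.~Limic.
\newblock {\em Random walk: a modern introduction}.
\newblock Cambridge University Press, 2010.

\bibitem{Lupu}
T.~Lupu.
\newblock From loop clusters and random interlacements to the free field.
\newblock {\em The Annals of Probability}, 44(3):2117--2146, 2016.

\bibitem{LW}
T.~Lupu and W.~Werner.
\newblock The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph.
\newblock {\em Probability Theory and Related Fields}, 171:775--818, 2018.

\bibitem{OS}
R.~O'Donnell and R.~A.~Servedio.
\newblock Learning monotone decision trees in polynomial time.
\newblock {\em SIAM Journal on Computing}, 37(3):827--844, 2007.

\bibitem{Osserman}
R.~Osserman.
\newblock On the inequality $\Delta u\ge f(u)$.
\newblock {\em Pacific Journal of Mathematics}, 7:1641--1647, 1957.

\bibitem{RSZ}
P.-F.~Rodriguez, J.~Shi, and W.~Zhang.
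\newblock On the one-arm probability for the metric graph Gaussian free field in high dimensions.
\newblock arXiv:2611.05357, 2026.

\bibitem{Werner}
W.~Werner.
\newblock On clusters of Brownian loops in $d$ dimensions.
\newblock In {\em In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, pages 797--817, 2021.

\end{thebibliography}

\end{document}
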